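# Ideals of bimodules over unipotent Hopf algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solberg, Vashaw and Witherspoon related the Balmer spectra of stable categories of bimodules over a unipotent Hopf algebra to the spectrum of its stable module category. We give a short proof of their theorem. It rests on one observation: a bimodule map that vanishes stably after applying $-\otimes_Ak$ can be modified so that its image lies in the right radical. We also give a short proof of their theorem on $p$-groups.

## 1. Introduction

Let $A\ne k$ be a finite-dimensional Hopf algebra over a field $k$ that is *unipotent*: its radical $\mathfrak r$ satisfies $A/\mathfrak r=k$. Then $A^e=A\otimes_kA^{\rm op}$ is also a unipotent Hopf algebra. We use four monoidal triangulated categories:

- $\mathcal M=\underline{\rm mod}\,A$ and $\mathcal B=\underline{\rm mod}\,A^e$, with product $\otimes_k$;
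- the subcategory $\mathcal L\subseteq\mathcal B$ of bimodules projective on each side, and $\mathcal E=\operatorname{thick}(A)\subseteq\mathcal L$, with product $\otimes=\otimes_A$.

A monoidal subcategory $\mathcal K\subseteq\mathcal L$ acts on $\mathcal M$ by $\otimes_A$. A *$\mathcal K$-submodule* is a thick subcategory of $\mathcal M$ stable under this action. *Ideals* are thick and two-sided.

A proper ideal $P$ is *prime* if $I\otimes J\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$, for all ideals $I,J$. The spectrum $\operatorname{Spc}$ is the set of primes, with basic closed sets $\operatorname{supp}x=\{P:x\notin P\}$.

The Stevenson support $\operatorname{supp}^*M\subseteq\operatorname{Spc}\mathcal K$ of $M\in\mathcal M$ is recalled in §5. It *classifies submodules* if $\mathcal N\mapsto\bigcup_{M\in\mathcal N}\operatorname{supp}^*M$ is a bijection from $\mathcal K$-submodules to specialization-closed subsets, with inverse $U\mapsto\{M:\operatorname{supp}^*M\subseteq U\}$.

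Put $H=\operatorname{Ext}^*_A(k,k)$, and write $C_\zeta$ for the cone of a homogeneous class $\zeta$. The continuous comparison map $\rho:\operatorname{Spc}\mathcal M\to\operatorname{Spec}^hH$ of [B2] and [NVY2, Theorem B(a)] is given by
$$\zeta\in\rho(P)\iff C_\zeta\notin P .$$
For the category of $A$-modules, part (a) of [NVY2, Conjecture E] reads:

> **(E)** $\rho$ is a homeomorphism onto $\operatorname{Proj}H$.

**Theorem A** ([SVW]).

(a) *There are homeomorphisms $\operatorname{Spc}\mathcal E\cong\operatorname{Spc}\mathcal M\cong\operatorname{supp}_{\mathcal B}(A)$. If $\operatorname{Spc}\mathcal M$ is Noetherian, the Stevenson support classifies $\mathcal E$-submodules.*

(b) *Assume (E). Then $\operatorname{Spc}\mathcal E$ is Noetherian, and there is a homeomorphism $\operatorname{Spc}\mathcal E\cong\operatorname{Proj}HH^*(A)$ identifying the Balmer and Stevenson supports with the Hochschild support $V$. In particular, $V(X\otimes Y)=V(X)\cap V(Y)$ for $X,Y\in\mathcal E$.*

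(c) *Ideals of $\mathcal L$ are in bijection with $\mathcal L$-submodules. If $\operatorname{Spc}\mathcal M$ is Noetherian, there is a surjection $\operatorname{Spc}\mathcal M\to\operatorname{Spc}\mathcal L$ that factors through $(\operatorname{Spc}\mathcal M)/\operatorname{Aut}(A)$, where $\operatorname{Aut}(A)$ is the group of algebra automorphisms.*

(d) *Suppose $\operatorname{Spc}\mathcal M$ is Noetherian, and let $\mathcal K\subseteq\mathcal L$ be a rigid monoidal triangulated subcategory with a thick generator. Then there is a continuous surjection $\operatorname{Spc}\mathcal M\to\operatorname{Spc}\mathcal K$, the space $\operatorname{Spc}\mathcal K$ is Noetherian, and the Stevenson support classifies $\mathcal K$-submodules.*

### What is new

The only earlier proof I know is that of [SVW]. The present proof simplifies it in three places and uses none of its results.

1. **Ideals and submodules.** In [SVW] this correspondence is obtained through Rickard idempotents in a category of infinite-dimensional bimodules. Here it follows from the elementary Lemmas 2 and 3, applied to finite-dimensional bimodules. Idempotents appear only for the Stevenson support, which is defined in terms of them.

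2. **The map on spectra.** In [SVW] it is built from a monoidal functor $\mathcal M\to\mathcal K$, a support datum on a retopologized space, and the universal property of the spectrum. Here it is read off from the correspondence, and none of those three ingredients is needed.

3. **Hochschild support.** In [SVW, §5.6], part (b) is proved from Conjecture E for $A^e$ and an additional finite generation hypothesis. That proof uses complexity theory and adapts arguments from [NVY2] and [CV]. Here the homeomorphism comes directly from Lemma 2. We assume only (E), and deduce finite generation. The remark in §6 shows that the hypothesis of [SVW] implies (E).

Section 7 proves the second theorem of [SVW], on $p$-groups, without rank variety computations or the connectedness of cohomological varieties.

### Credit

The functors $F,G$ and the maps on spectra are those of [SVW]. Our surjectivity argument is a minimal-counterexample form of their descending chain argument. Taking tensor powers of the fibre of a coevaluation map is the classical route from nilpotence to thick subcategories [H, T, B3]. Lemma 2 extends the known nilpotence of the kernel of $HH^*(A)\to H$; see [SS]. The lattice view of primes comes from [BKS, GS, DM], and the cone arguments in §6 are standard Koszul object techniques [BIK].

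## 2. Standard facts about ideals

Let $\mathcal T$ be an essentially small rigid monoidal triangulated category, and write $\langle x\rangle$ for the ideal generated by $x$.

We repeatedly use that the preimage of a thick subcategory under a triangulated functor is thick. For example, if the unit thickly generates $\mathcal T$, then every thick subcategory is an ideal. This applies to $\mathcal M$, $\mathcal B$ and $\mathcal E$. Likewise, every thick subcategory of $\mathcal M$ is an $\mathcal E$-submodule.

The following facts are known [B1, NVY1, NVY3]. We include their proofs.

**Lemma 1.**

(i) *For ideals $I,J$ we have $I\cap J=\operatorname{thick}(I\otimes J)$. Hence a proper ideal $P$ is prime if and only if $I\cap J\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$.*

(ii) *If $P$ is prime and $x,y\notin P$, then $x\otimes z\otimes y\notin P$ for some $z$. If $\mathcal T=\operatorname{thick}(g)$, then $\operatorname{supp}x\cap\operatorname{supp}y=\operatorname{supp}(x\otimes g\otimes y)$.*

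(iii) *Let $S$ be a single object, or a nonempty set of objects closed under $\otimes$. Every ideal disjoint from $S$ lies in a prime disjoint from $S$. In particular, $x$ lies in an ideal $I$ if and only if $\operatorname{supp}x\subseteq\bigcup_{y\in I}\operatorname{supp}y$.*

(iv) *Suppose $\mathcal T$ has a thick generator and Noetherian spectrum. Then every closed set is the support of an object. The map $I\mapsto\bigcup_{y\in I}\operatorname{supp}y$ is a bijection from ideals to specialization-closed subsets, with inverse $U\mapsto\{x:\operatorname{supp}x\subseteq U\}$.*

*Proof.* (i) Every $x$ is a summand of $x\otimes(x^\vee\otimes x)$.

(ii) The objects $z$ with $x\otimes z\otimes y\in P$ form a thick subcategory. If it were all of $\mathcal T$, we would have $\langle x\rangle\otimes\langle y\rangle\subseteq P$. So it is proper, and contains no thick generator.

(iii) By Zorn's lemma, enlarge the ideal to an ideal $P$ maximal among those disjoint from $S$. Suppose $I\otimes J\subseteq P$ with $I,J\not\subseteq P$. The ideals $I'=\operatorname{thick}(P\cup I)$ and $J'=\operatorname{thick}(P\cup J)$ both meet $S$, so $I'\cap J'$ meets $S$. But $I'\otimes J'\subseteq P$, contradicting (i).

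(iv) Every closed set is a finite intersection of supports, hence a support by (ii). Now apply (iii). ∎

## 3. Ideals and submodules

The left and right duals of a bimodule $X\in\mathcal L$ are $\operatorname{Hom}_{A^{\rm op}}(X,A)$ and $\operatorname{Hom}_A(X,A)$ [EGNO, Exercise 2.10.16]. Since $A$ is a Frobenius algebra, each is $\operatorname{Hom}_k(X,k)$ with one action twisted by an automorphism. Thus both dualities are exact and preserve one-sided and two-sided projectivity. They also fix $A$. It follows that $\mathcal L$ and $\mathcal E$ are rigid.

From now on, $\mathcal K$ is a rigid monoidal triangulated subcategory of $\mathcal L$. We may assume it is thick, so that $\mathcal E\subseteq\mathcal K$. Indeed, every $X$ in the thick closure satisfies $X\oplus\Sigma X\in\mathcal K$, so passing to the closure changes neither the lattice of ideals, nor the supports, nor the submodules.

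Define
$$GX=X\otimes_Ak=X/X\mathfrak r,\qquad FM=M\otimes_kA,$$
where $a(m\otimes b)c=\sum a_1m\otimes a_2bc$. The functor $F$ is exact and $Fk=A$. The bimodule $FA$ is free, because $a\otimes c\mapsto\sum a_1\otimes a_2c$ is bijective. Since $\mathcal M=\operatorname{thick}(k)$, we obtain triangulated functors
$$F:\mathcal M\to\mathcal E,\qquad G:\mathcal K\to\mathcal M,\qquad GF\cong\mathrm{id}.$$
Also, since $GY\in\operatorname{thick}(k)$,
$$G(X\otimes Y)\cong X\otimes GY\in\operatorname{thick}(GX).\tag{1}$$

Fix $\ell$ with $\mathfrak r^\ell=0$.

**Lemma 2.** *Let $X_0\to X_1\to\dots\to X_\ell$ be maps of bimodules, of any dimension, that are projective as right modules. If $G$ sends each map to a stably zero map, then their composite is stably zero.*

*Proof.* Let $f:X\to Y$ be one of the maps. Choose an embedding $i:X\to E$ into a projective-injective bimodule. It splits as a map of right modules, since $X_A$ is injective. Hence $Gi$ is injective.

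As $Gf$ factors through an injective module, $Gf=u\circ Gi$ for some $u:GE\to GY$. As $E$ is projective, the bimodule map $E\to GE\xrightarrow{u}Y/Y\mathfrak r$ lifts to $v:E\to Y$. Then $f-vi$ is stably equal to $f$ and has image in $Y\mathfrak r$.

After modifying every map in this way, the composite has image in $X_\ell\mathfrak r^\ell=0$. ∎

**Lemma 3.** *If $X,Y\in\mathcal K$ and $GX\cong GY$, then $Y\in\langle X\rangle$.*

*Proof.* Complete the coevaluation to a triangle
$$W\xrightarrow{\,f\,}A\xrightarrow{\rm coev}X\otimes X^\vee\to\Sigma W .$$
Since $\mathrm{coev}\otimes X$ is a split monomorphism, $f\otimes X=0$. Hence $f\otimes GX=0$, and so $f\otimes GY=0$. Therefore $G$ kills each map
$$W^{\otimes i}\otimes f\otimes Y:\ W^{\otimes(i+1)}\otimes Y\longrightarrow W^{\otimes i}\otimes Y .$$
By Lemma 2, the composite $W^{\otimes\ell}\otimes Y\to Y$ is zero, so $Y$ is a summand of its cone. That cone lies in $\langle X\rangle$ by the octahedral axiom, because the individual cones are $W^{\otimes i}\otimes X\otimes X^\vee\otimes Y$. ∎

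For an ideal $I$, write $GI$ for its essential image under $G$.

**Proposition 4.** *The maps $I\mapsto GI$ and $\mathcal N\mapsto G^{-1}\mathcal N$ are inverse lattice isomorphisms between ideals of $\mathcal K$ and $\mathcal K$-submodules of $\mathcal M$.*

*Proof.* Lemma 3 gives $G^{-1}GI=I$. Since $GF\cong\mathrm{id}$, it follows that $GI=F^{-1}I$, which is thick. By (1), $GI$ is a submodule and $G^{-1}\mathcal N$ is an ideal. Finally, $GG^{-1}\mathcal N=\mathcal N$ because $G$ is essentially surjective. ∎

## 4. The maps on spectra

For $P\in\operatorname{Spc}\mathcal M$, let $\xi(P)$ be the ideal corresponding to the largest $\mathcal K$-submodule contained in $P$:
$$\xi(P)=\{X\in\mathcal K:\ Y\otimes GX\in P\text{ for all }Y\in\mathcal K\}.$$
Thus $I\subseteq\xi(P)$ if and only if $GI\subseteq P$. By Proposition 4, $G(I\cap J)=GI\cap GJ$ and $G\mathcal K=\mathcal M$. So $\xi(P)$ is prime by Lemma 1(i).

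**Proposition 5.** *The map $\xi:\operatorname{Spc}\mathcal M\to\operatorname{Spc}\mathcal K$ is*

(i) *continuous if $\mathcal K$ has a thick generator;*

(ii) *a homeomorphism if $\mathcal K=\mathcal E$;*

(iii) *constant on $\operatorname{Aut}(A)$-orbits if $\mathcal K=\mathcal L$;*

(iv) *surjective if $\operatorname{Spc}\mathcal M$ is Noetherian.*

*Proof.* (i) If $\mathcal K=\operatorname{thick}(T)$, then $\xi^{-1}(\operatorname{supp}X)=\operatorname{supp}(T\otimes GX)$.

(ii) The $\mathcal E$-submodules are exactly the ideals of $\mathcal M$. So $\xi(P)=G^{-1}P$ is a bijection on primes, by Proposition 4 and Lemma 1(i). It matches $\operatorname{supp}GX$ with $\operatorname{supp}X$, and $G$ is essentially surjective.

(iii) Twisting by $\alpha\in\operatorname{Aut}(A)$ is the autoequivalence ${}_\alpha A\otimes-$ of $\mathcal M$. It permutes the thick subcategories, and hence the primes by Lemma 1(i). It fixes every $\mathcal L$-submodule, since ${}_{\alpha^{\pm1}}A\in\mathcal L$. So $P$ and its twist contain the same submodules.

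(iv) Let $Q\in\operatorname{Spc}\mathcal K$. Choose $X\in\mathcal K\setminus Q$ with $\operatorname{supp}GX$ minimal. By Proposition 4, $GX\notin GQ$. So there is a prime $P\supseteq GQ$ with $GX\notin P$. Then $Q\subseteq\xi(P)$.

Suppose $Y\in\xi(P)\setminus Q$. Choose $Z$ such that $X'=X\otimes Z\otimes Y\notin Q$. Then $GX'$ lies in $P$, and also in $\operatorname{thick}(GX)$ by (1). Hence
$$\operatorname{supp}GX'\subseteq(\operatorname{supp}GX)\setminus\{P\},$$
contradicting minimality. So $\xi(P)=Q$. ∎

**Proposition 6.** *The map $Q\mapsto Q\cap\mathcal E$ is a homeomorphism $\operatorname{supp}_{\mathcal B}(A)\to\operatorname{Spc}\mathcal E$.*

*Proof.* The map is well defined by Lemma 1(i). Being thick, $\mathcal E$ is an ideal of $\mathcal B$. For $P\in\operatorname{Spc}\mathcal E$, put $\widetilde P=\{X\in\mathcal B:X\otimes_kA\in P\}$. For every thick $I\subseteq\mathcal B$, Lemma 1(i) gives
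$$I\subseteq\widetilde P\iff I\otimes_k\mathcal E\subseteq P\iff I\cap\mathcal E\subseteq P .$$
Hence $\widetilde P\cap\mathcal E=P$, and $\widetilde P$ is a prime not containing $A$.

If $Q$ is a prime of $\mathcal B$ not containing $A$, then $I\cap\mathcal E\subseteq Q$ if and only if $I\subseteq Q$. Hence $\widetilde{Q\cap\mathcal E}=Q$.

Both maps are continuous: they pull back $\operatorname{supp}_{\mathcal E}X$ to $\operatorname{supp}_{\mathcal B}X$, and $\operatorname{supp}_{\mathcal B}X$ to $\operatorname{supp}_{\mathcal E}(X\otimes_kA)$, respectively. ∎

## 5. The Stevenson support; proof of (a), (c) and (d)

We recall the definition from [St, CV, SVW]. Let $\widehat{\mathcal K}$ be the localizing subcategory of $\underline{\rm Mod}\,A^e$ generated by $\mathcal K$. Its objects are projective on each side, and it acts on $\underline{\rm Mod}\,A$.

Each ideal $I$ of $\mathcal K$ has a Rickard triangle $e_I\to A\to f_I\to\Sigma e_I$ in $\widehat{\mathcal K}$, with $e_I\in\operatorname{Loc}(I)$ and $f_I\in I^\perp$. We use its basic properties ([R]; [NVY3, §3]). For $X\in\mathcal K$, we have $X\otimes f_I\cong f_I\otimes X$. This object vanishes exactly when $X\in I$, and then $X\otimes e_I\cong X$.

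For a prime $Q$, let $I(Q)$ be the ideal of objects supported on $\overline{\{Q\}}$. Since supports are closed, the ideal of objects supported on $\{Q':Q\notin\overline{\{Q'\}}\}$ is $Q$ itself. So the definition of the Stevenson support reads
$$\operatorname{supp}^*M=\{Q:\ e_{I(Q)}\otimes f_Q\otimes M\neq0\}.$$

**Proposition 7.** *Suppose $\mathcal K$ has a thick generator and Noetherian spectrum. Then $\operatorname{supp}^*GX=\operatorname{supp}X$ for all $X\in\mathcal K$, and the Stevenson support classifies $\mathcal K$-submodules.*

*Proof.* Put $U=e_{I(Q)}\otimes f_Q\otimes X$. Lemma 2, applied to identity maps, shows that $GU=0$ if and only if $U=0$.

If $X\in Q$, then $U=0$. If $X\notin Q$, use Lemma 1 to choose $Y$ with support $\overline{\{Q\}}$, and then $Z$ with $Y\otimes Z\otimes X\notin Q$. Since $Y\otimes Z\in I(Q)$,
$$Y\otimes Z\otimes U\cong f_Q\otimes Y\otimes Z\otimes X\neq0 .$$
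So $U\ne0$. This proves the formula. The classification now follows from Proposition 4 and Lemma 1(iv). ∎

**Proof of (a), (c) and (d).** Part (a) follows from Propositions 5(ii), 6 and 7. Part (c) follows from Propositions 4 and 5(iii),(iv). Part (d) follows from Propositions 5(i),(iv) and 7, since a continuous image of a Noetherian space is Noetherian. ∎

## 6. Hochschild support; proof of (b)

A class $\zeta\in HH^d(A)$ acts on an object $X$ of $\mathcal E$ or $\mathcal M$ by $\zeta\otimes X:X\to\Sigma^dX$. The Hochschild support $V(X)\subseteq\operatorname{Proj}HH^*(A)$ is the zero set of the annihilator of $\operatorname{Ext}^*(X,X)$.

Closed subsets of $\operatorname{Proj}$ are determined by elements of positive degree, where Ext groups are stable Hom groups. We may therefore replace $HH^*(A)$ by
$$R=\bigoplus_{d\ge0}\operatorname{Hom}_{\mathcal E}(A,\Sigma^dA).$$
Then $V(X)$ is the zero set of the homogeneous $\zeta\in R$ that act nilpotently on $X$.

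**Step 1: the homeomorphism.** The ring map $G:R\to H$ is surjective because $GF\cong\mathrm{id}$. Its kernel is nilpotent by Lemma 2. So it induces a homeomorphism on $\operatorname{Proj}$. With Proposition 5(ii) and (E), this gives
$$\theta:\operatorname{Spc}\mathcal E\cong\operatorname{Spc}\mathcal M\cong\operatorname{Proj}H\cong\operatorname{Proj}R .$$
Since $G$ preserves cones, $\zeta\in\theta(Q)$ if and only if $C_\zeta\notin Q$.

**Step 2: Noetherianity.** This step uses only that $\rho$ takes values in $\operatorname{Proj}H$. That condition says that every prime of $\mathcal M$ contains some $C_\zeta$ with $\deg\zeta>0$. Apply Lemma 1(iii) to the zero ideal and the set of tensor products of such cones. We obtain classes $\zeta_1,\dots,\zeta_n\in H$ of positive degree with
$$C_{\zeta_n}\otimes_k\dots\otimes_kC_{\zeta_1}=0 .$$

Let $H'\subseteq H$ be the Noetherian subalgebra they generate, and put $h(M)=\bigoplus_{i\ge0}\operatorname{Hom}_{\mathcal M}(k,\Sigma^iM)$. For $\zeta=\zeta_j$ of degree $d$, the triangle $M\to\Sigma^dM\to C_\zeta\otimes_kM$ gives, up to a shift in degree, an embedding of $H'$-modules
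$$h(M)_{\ge d}/\zeta h(M)\hookrightarrow h(C_\zeta\otimes_kM).$$
If the right side is finitely generated, so is $h(M)/\zeta h(M)$, and hence so is $h(M)$ by the graded Nakayama lemma.

Removing the $n$ cones one at a time shows that $H=h(k)$ is finite over $H'$. So $H$ is Noetherian, and therefore $\operatorname{Spc}\mathcal E$ is Noetherian.

**Step 3: supports.** For $X\in\mathcal E$ and homogeneous $\zeta\in R$, we claim
$$\zeta\text{ acts nilpotently on }X\iff X\in\operatorname{thick}(C_\zeta).\tag{2}$$
If $\zeta^m\otimes X=0$, then $\Sigma X$ is a summand of $C_{\zeta^m}\otimes X$. This object lies in the ideal $\operatorname{thick}(C_\zeta)$ by the octahedral axiom. Conversely, the homological functor
$$\Big(\bigoplus_{i\in\mathbb Z}\operatorname{Hom}(X,\Sigma^i-)\Big)[\zeta^{-1}]$$
kills $C_\zeta$. If $X\in\operatorname{thick}(C_\zeta)$, it also kills $X$, so a power of $\zeta$ annihilates $\mathrm{id}_X$. This proves (2).

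By Lemma 1(iii), the right side of (2) means $\operatorname{supp}X\subseteq\operatorname{supp}C_\zeta$. By Step 1, this means that $\zeta$ vanishes on the closed set $\theta(\operatorname{supp}X)$. Hence
$$V(X)=\theta(\operatorname{supp}X).$$

By Lemma 2, $\zeta$ acts nilpotently on $X$ if and only if it does so on $GX$. With Proposition 7, this gives
$$V(GX)=V(X)=\theta(\operatorname{supp}^*GX).$$
Every object of $\mathcal M$ is isomorphic to some $GX$ with $X\in\mathcal E$, so both supports are identified with $V$. The tensor product property is Lemma 1(ii) with $g=A$. This completes the proof of Theorem A. ∎

**Remark: (E) for $A^e$ implies (E) for $A$.** This shows that our proof also covers the formulation in [SVW, §5.6].

Restriction $r:\mathcal B\to\mathcal M$ along $A\subseteq A^e$ is monoidal and essentially surjective. By Lemma 1(ii), $r^{-1}P$ is prime whenever $P$ is, so $r$ induces a topological embedding $\operatorname{Spc}\mathcal M\to\operatorname{Spc}\mathcal B$. By (E) for $A^e$, we get an embedding of $\operatorname{Spc}\mathcal M$ into $\operatorname{Proj}H^*(A^e,k)$. Since $r$ preserves cones, this embedding is $\rho$ followed by the map $\operatorname{Spec}^hH\to\operatorname{Spec}^hH^*(A^e,k)$. Thus $\rho$ is an embedding into $\operatorname{Proj}H$, and $H$ is Noetherian by Step 2.

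Surjectivity is now standard; compare [NVY2, Theorem B(b)]. For $\mathfrak p\in\operatorname{Proj}H$, consider the homological functor $t=\big(\bigoplus_{i\in\mathbb Z}\operatorname{Hom}(k,\Sigma^i-)\big)_{\mathfrak p}$. We have $t(k)=H_{\mathfrak p}$, so all its values are finitely generated. It kills $C_\zeta$ for $\zeta\notin\mathfrak p$. By Nakayama's lemma, it kills no tensor product of cones $C_\zeta$ with $\zeta\in\mathfrak p$. Lemma 1(iii), applied to $\ker t$ and these products, gives a prime $P$ with $\rho(P)=\mathfrak p$.

## 7. Finite $p$-groups

**Theorem B** ([SVW]). *Let $\Gamma$ be a nontrivial finite $p$-group, let $k$ be algebraically closed of characteristic $p$, and let $A=k\Gamma$. Then $\operatorname{Spc}\mathcal L$ has a unique closed point. It is a single point if $\Gamma$ is cyclic or generalized quaternion.*

*Proof.* Fix a subgroup $Z$ of order $p$. We show that every nonzero $\mathcal L$-submodule $\mathcal N$ contains the nonprojective module $k[\Gamma/Z]$.

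Take a nonprojective $M\in\mathcal N$. By Chouinard's theorem [C], it is nonprojective on some elementary abelian subgroup. By Dade's lemma [D], it is then nonprojective on some cyclic shifted subgroup. So there is an algebra embedding $\phi:kZ\to A$ such that $A$ is free over $\phi(kZ)$ and $\phi^*M$ is nonprojective.

The bimodule $X=A\otimes_{kZ}{}_\phi A$ is free on each side. Hence $\mathcal N$ contains
$$X\otimes M=\operatorname{Ind}_Z^\Gamma\phi^*M .$$
Now $\phi^*M$ has an indecomposable summand $U$ of dimension less than $p$, and $k$ is a summand of $U\otimes_kU^*$. So $k\in\operatorname{thick}(\phi^*M)$. Inducing gives $k[\Gamma/Z]\in\mathcal N$.

By Proposition 4, any two nonzero ideals of $\mathcal L$ therefore have nonzero intersection. So $0$ is prime by Lemma 1(i). The closure of a prime consists of the primes contained in it, so $0$ is the unique closed point.

If $\Gamma$ is cyclic or generalized quaternion, then $\operatorname{Spc}\mathcal M\cong\operatorname{Proj}H^*(\Gamma,k)$ [BCR, B1] is a point. By Theorem A(c), so is $\operatorname{Spc}\mathcal L$. ∎
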